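\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CA}{\mathcal{C}_A}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Cercignani's conjecture for bosons]{Cercignani's conjecture for the Boltzmann-Bose-Einstein equation above and below the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nordheim equation, Bose-Einstein condensation, Cercignani's conjecture, entropy methods, anisotropic solutions}

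\begin{document}

\begin{abstract}
We prove Cercignani's linear entropy-entropy production inequality for the bosonic Boltzmann operator with super-quadratic kernels. It holds at every temperature, and requires neither symmetry nor an $L^\infty$ bound. For hard spheres and distributions with exponential tails, we show that the inequality holds above the critical temperature and fails by exactly one logarithm below it. We then prove that the relative entropy of any bounded solution of the hard sphere equation, isotropic or not, is $O(e^{-c\sqrt t})$ throughout its lifespan, and $O(e^{-ct})$ above the critical temperature. The constants depend only on mass, energy and initial entropy. The same rates hold, up to a vanishing error, for globally solvable regularizations of the equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The kinetic equation of Nordheim~\cite{No} and of Uehling and Uhlenbeck~\cite{UU} corrects Boltzmann's collision integral for quantum statistics. For fermions, the correction keeps the density bounded. For bosons, which are our subject, it favours states that are already occupied. Bounded solutions may then blow up in finite time~\cite{EV}, and below a critical temperature the equilibrium contains a Dirac mass, the Bose-Einstein condensate. The large data theory concerns isotropic solutions, for which Lu~\cite{Lu04,Lu05} constructed global measure solutions and studied their long time behaviour. Without isotropy, solutions are known to exist locally in time (Briant and Einav~\cite{BE}), and globally under a smallness condition which forces a very high temperature (Li and Lu~\cite{LL}).

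\medskip

\noindent Rates of relaxation far from equilibrium usually come from inequalities between the entropy and its production. For the classical operator the reference result is Villani's~\cite{Vi}. Borsoni~\cite{Bo} carried it over to fermions, which led to the rates of Borsoni and Lods~\cite{BL}. He left the bosonic inequality open, and pointed out that his method would probably need an $L^\infty$ bound, which condensation makes unnatural~\cite[Appendix~A]{Bo}. The work closest to ours is that of Cai and Lu~\cite{CL}. For isotropic solutions and a class of kernels containing hard spheres, they used Villani's inequality to obtain an entropy decay of order $t^{-\lambda}$, $\lambda<1/19$, and they proved convergence of the condensate; see also~\cite{CL26}. We are not aware of a linear inequality for bosons that allows condensation, nor of a rate of relaxation for large anisotropic data.

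\medskip

\noindent The remainder of this section fixes the setting and explains the main idea. The results are stated in Section~\ref{s:main}. The inequalities are proven in Section~\ref{s:proof}, the counter-example is built in Section~\ref{s:inverse}, and Section~\ref{s:dyn} treats the evolution problem. Appendix~\ref{s:app} contains two technical lemmas.

\subsection{The Boltzmann-Bose-Einstein operator}
With the quantum parameter scaled to $1$, the equation for $f(t,v)\ge0$, $v\in\R^3$, is
\begin{equation}\label{eq:BBE}
\partial_tf=Q(f):=-\iint_{\R^3\times\Sb^2}B\,\J\dd v_*\dd\sigma,\qquad
\J:=ff_*(1+f'+f'_*)-f'f'_*(1+f+f_*).
\end{equation}
Here $f_*,f',f'_*$ are the values of $f$ at $v_*,v',v'_*$, where
\[
z=v-v_*,\qquad v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|z|}2\sigma .
\]
The kernel $B\ge0$ is a function of $|z|$ and $\sigma\cdot z$, and hard spheres correspond to $B=|z|$. We write $\mathrm d\nu=\mathrm dv\dd v_*\dd\sigma$ and $\Delta\phi=\phi'+\phi'_*-\phi-\phi_*$. We also write $\|f\|_{L^1_s}=\int|f|(1+|v|^2)^{s/2}$.

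The four velocities are the vertices of a rectangle. The measure $\nu$ is invariant under the \emph{collision symmetries} $v\leftrightarrow v_*$, $v'\leftrightarrow v'_*$ and $(v,v_*)\leftrightarrow(v',v'_*)$. For fixed $v$, put $x=v'-v$ and $y=v'_*-v$, so that $x\perp y$ and $v_*=v+x+y$. Carleman's change of variables reads
\begin{equation}\label{eq:carl}
|z|\dd v_*\dd\sigma=4\,\frac{\mathrm dx\dd S(y)}{|x|}=4\,\frac{\mathrm dy\dd S(x)}{|y|}=2|s|\dd s\dd S(y)\dd\omega .
\end{equation}
Here $\mathrm dS$ is the area on the plane orthogonal to the other variable, and $x=s\omega$ with $s\in\R$, $\omega\in\Sb^2$. By symmetry, any vertex may play the role of $v$.

\subsection{Macroscopic quantities and equilibrium distribution}
For $0\le f\in L^1_2\setminus\{0\}$ we set
\[
\rho=\int f,\qquad \rho u=\int fv,\qquad 3\rho T=\int f|v-u|^2,\qquad E_R(f)=\int_{|v|>R}f|v|^2 .
\]
Let $N(t)=(e^t-1)^{-1}$. There is a unique measure with the mass, momentum and energy of $f$ and of the form
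\[
M^f\dd v+\rho_c\,\delta_u,\qquad M^f=N(\Psi^f),\qquad \Psi^f(v)=a^f+b^f|v-u|^2,
\]
with $b^f>0$, $a^f\ge0$, $\rho_c\ge0$ and $a^f\rho_c=0$; see~\cite{Lu04}. In terms of the critical kinetic temperature
\[
T_c=\frac{\zeta(5/2)}{2\pi\,\zeta(3/2)^{5/3}}\,\rho^{2/3},
\]
one has $a^f>0$ if and only if $T>T_c$, and $\rho_c>0$ if and only if $T<T_c$.

\subsection{Bose-Einstein entropy}
The condensate carries no entropy, which leads to the following definition.

\begin{definition}
Let $\mathsf s(f)=(1+f)\log(1+f)-f\log f$ and $S(f)=\int\mathsf s(f)\dd v$. The relative entropy of $f$ is $\HH(f)=S(M^f)-S(f)$. For $A\ge1$, $\CA$ is the set of Borel functions $f:\R^3\to[0,\infty)$ with
\[
\|f\|_{L^1_2}\le A,\qquad S(f)\ge1/A .
\]
\end{definition}

\noindent Throughout the paper we use the variables
\[
g=\frac f{1+f}=e^{-\psi},\qquad\text{so that}\qquad f=N(\psi),\qquad f\le\frac1\psi\le1+f .
\]
For $\Psi>0$, $M=N(\Psi)$ and $G=e^{-\Psi}$, define
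\begin{equation}\label{eq:beta}
\beta(\psi,\Psi)=\int_\psi^\Psi\big(N(\psi)-N(t)\big)\dd t=f\Psi+\log(1+M)-\mathsf s(f)
=\sum_{k\ge1}\frac1k\Big(g^k\log\frac{g^k}{G^k}-g^k+G^k\Big).
\end{equation}

\begin{proposition}\label{p:var}
Let $f\in\CA$. For every $\Psi=a+b|v-w|^2$ with $a\ge0$, $b>0$, $w\in\R^3$,
\begin{equation}\label{eq:var}
\HH(f)\le\int\beta(\psi,\Psi)\dd v,
\end{equation}
with equality for $\Psi=\Psi^f$. Moreover $\int g\ge c$ and $\HH(f)\le C$, where $c,C>0$ depend only on $A$.
\end{proposition}

\begin{proof}
The second expression in~\eqref{eq:beta} and the equality of moments give
\[
\int\beta(\psi,\Psi)=\HH(f)+\int\beta(\Psi^f,\Psi)+\rho_c\Psi(u).
\]
This proves the first claim. Since $\mathsf s(f)\le Cg^{1/8}f^{5/8}$, H\"older's inequality gives $S(f)\le C(\int g)^{1/8}\|f\|_{L^1_2}^{5/8}$. Applying this to $f$ and to $M^f$ proves the other two.
\end{proof}

\noindent We shall need a few pointwise bounds. The first expression in~\eqref{eq:beta}, with $N(2t)\le N(t)/2$, $N(t)\le1/t$ and $|N'(t)|\le t^{-2}$, gives
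\begin{gather}
\beta\le f(\Psi-\psi)\quad\text{if }\psi\le\Psi,\qquad\qquad \beta\ge f\Psi/4\quad\text{if }\psi\le\Psi/4,\label{eq:b1}\\
\beta\le\frac{(\psi-\Psi)^2}{\min(\psi,\Psi)^2},\qquad\qquad \beta\le1+\log^+\frac{\min(\psi,1)}\Psi\quad\text{if }\psi\ge\Psi.\label{eq:b2}
\end{gather}
Next, $\beta$ is the remainder in the first order Taylor expansion of $-\mathsf s$ at $M$, and $-\mathsf s''(f)=1/(f(1+f))$. Hence
\begin{equation}\label{eq:b3}
\frac{(M-f)_+^2}{2M(1+M)}\le\beta\le\frac{(f-M)^2}M .
\end{equation}
Finally, the term $k=1$ of the series and~\eqref{eq:b3} give, for any $q\ge1$,
\begin{equation}\label{eq:b4}
\beta\ge(\sqrt g-\sqrt G)^2,\qquad\qquad \beta\le C_q(\sqrt g-\sqrt G)^2\quad\text{if }\psi,\Psi\ge1/q\text{ and }\psi\ge\Psi-q .
\end{equation}

\subsection{Entropy production}
Put $X=\psi+\psi_*$ and $Y=\psi'+\psi'_*$. The entropy production is
\[
\D(f)=\frac14\int B\,\Gamma\dd\nu,\qquad \Gamma=\J\,\Delta\psi=(1+f)(1+f_*)(1+f')(1+f'_*)\,(e^{-X}-e^{-Y})(Y-X).
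\]
By convention $\Gamma=\infty$ if exactly one of $X,Y$ is infinite, and $\Gamma=0$ if both are. Along~\eqref{eq:BBE} one has formally $\frac{\mathrm d}{\mathrm dt}\HH(f)=-\D(f)$.

\subsection{Trend to equilibrium and Cercignani's conjecture}
Cercignani~\cite{Ce} asked whether the classical entropy production dominates the relative entropy linearly, with a constant controlled by mass, energy and entropy. The answer is negative for hard spheres, because of large velocities~\cite{BC}, and positive when $B\ge1+|z|^2$~\cite{Vi}.

\medskip

\noindent\textbf{Our aim is to answer this question for bosons, with no assumption that excludes condensation, and to deduce rates of relaxation without isotropy.}

\medskip

\noindent The quantity $\D(f)$ dominates the classical entropy production of $g$, a fact used in~\cite{Lu05,CL}. This alone cannot give the answer. Adding to $f$ a very narrow peak of fixed mass away from $u$ hardly changes $g$, but it changes $\HH(f)$ by an amount of order one. We therefore use all the powers of $g$. The series in~\eqref{eq:beta}, a form of the familiar cycle expansion of the ideal Bose gas, writes the bosonic entropy as a sum of classical entropies of the functions $g^k$. Lemma~\ref{l:cycle} below is a matching lower bound for $\Gamma$.

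Near a condensed equilibrium, $g^k$ is close to a Maxwellian of width $k^{-1/2}$. We follow these Maxwellians from one scale to the next, in the manner of Campanato's iteration, and sum the errors. At each scale we need only the collisions in which one of the four velocities is fixed (Lemma~\ref{l:rigid}). We may then integrate this velocity against $f$ itself. In this way concentrated mass strengthens the estimate.

\section{Main results}\label{s:main}

\noindent We write $L(t)=\log(e+1/t)$.

\subsection{Entropy-entropy production inequalities}

\begin{theorem}\label{t:SQ}
\textbf{Cercignani's conjecture for super-quadratic kernels.} Assume that
\begin{equation}\label{eq:SQ}
B\ge|z|^\alpha+|z|^2\qquad\text{for some }\alpha\in[0,1).
\end{equation}
For every $A\ge1$ there is $c=c(A,\alpha)>0$ such that
\[
\D(f)\ge c\,\HH(f)\qquad\text{for all }f\in\CA .
\]
\end{theorem}

\noindent The choice $\alpha=0$ is Villani's hypothesis. There is no restriction on $T/T_c$, and the constant depends only on the quantities that Cercignani allowed. The next theorem concerns hard spheres. It also shows that Theorem~\ref{t:SQ} is false for $\alpha=1$.

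\begin{theorem}\label{t:HS}
\textbf{Hard spheres.} In the first two statements, let $B\ge|z|$ and let $f\in\CA$ satisfy
\begin{equation}\label{eq:exp}
\int f\,e^{|v|/A}\dd v\le A .
\end{equation}

$\bullet$ \textbf{All temperatures.} There is $c=c(A)>0$ such that
\begin{equation}\label{eq:log}
\D(f)\ge c\,\frac{\HH(f)}{L(\HH(f))}.
\end{equation}

$\bullet$ \textbf{Linear inequality.} If $f$ is even, then $\D(f)\ge c(A)\HH(f)$. If $T>T_c$, then $\D(f)\ge c\,\HH(f)$, where $c>0$ depends only on $A$ and on a positive lower bound for $a^f$.

\smallskip

$\bullet$ \textbf{Counter-example below the critical temperature.} Let $B\le|z|+|z|^2$. Every equilibrium with $\rho_c>0$ is the weak limit of functions $f_k$ which lie in $\CA$ and satisfy~\eqref{eq:exp} for a fixed $A$, and for which
\[
0<\HH(f_k)\to0,\qquad \D(f_k)\le C\,\frac{\HH(f_k)}{L(\HH(f_k))}.
\]
\end{theorem}

\noindent Unlike the counter-examples of~\cite{BC}, the functions $f_k$ have uniformly Gaussian tails. They describe a condensate which moves slowly relative to the thermal cloud. This obstruction cannot be seen in the isotropic theory.

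\subsection{Convergence towards equilibrium}
Let $B=|z|$. Solutions may blow up, and no continuation after blow-up is known for anisotropic data. We therefore treat~\eqref{eq:BBE} together with its regularizations.

\begin{definition}
Let $1\le n\le\infty$. A \emph{cut-off of order $n$} for $f$ is a measurable function $\chi(v,v_*,\sigma)\in[0,1]$, invariant under the collision symmetries, which equals $1$ whenever the four velocities have modulus at most $n$ and at most one of $f,f_*,f',f'_*$ exceeds $n$. We write $Q_\chi$ and $\D_\chi$ for $Q$ and $\D$ with the kernel $\chi|z|$.

A \emph{solution of order $n$} on $[0,t^*)$ is a function $f\ge0$ with $f^{in}=f(0)\in L^1_2\setminus\{0\}$, bounded on $[0,t]\times\R^3$ for every $t<t^*$, which conserves mass, momentum and energy and satisfies $f(t)=f^{in}+\int_0^tQ_{\chi(s)}(f(s))\dd s$ in $L^1$. Here $\chi$ is jointly measurable and $\chi(s)$ is a cut-off of order $n$ for $f(s)$.
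\end{definition}

\noindent Solutions of order $\infty$ are the bounded conservative solutions of~\eqref{eq:BBE} itself. For finite $n$, every bounded $f^{in}$ gives rise to a global solution of order $n$ with $E_n(f(t))=E_n(f^{in})$, see Lemma~\ref{l:sol}.

\begin{theorem}\label{t:dyn}
\textbf{Relaxation without isotropy.} Let $f$ be a solution of order $n$ on $[0,t^*)$ with $u=0$. Put $\e=n^{-1/6}+\sup_tE_n(f(t))$, so that $\e=0$ when $n=\infty$. Then
\begin{equation}\label{eq:rate}
\HH(f(t))\le C\big(e^{-c\sqrt t}+\sqrt\e\,\big),\qquad0\le t<t^* .
\end{equation}
If $T>T_c$, or if $f$ is even in $v$, then $e^{-c\sqrt t}$ may be replaced by $e^{-ct}$. Moreover, with $r=\HH(f(t))^{1/6}$,
\begin{equation}\label{eq:dist}
\int_{|v|>r}(1+|v|^2)\,|f(t)-M^{f}|\dd v+\Big|\int_{|v|\le r}f(t)\dd v-\rho_c\Big|\le Cr .
\end{equation}
The constants $c,C>0$ depend only on $\rho$, $T$ and a positive lower bound for $S(f^{in})$.
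\end{theorem}

\noindent No moment beyond the energy is assumed, and the constants do not involve $\|f\|_\infty$. For $T>T_c$, every global solution of~\eqref{eq:BBE} in the above sense therefore converges exponentially fast in $L^1_2$. This applies to the solutions of~\cite{LL}. For $T<T_c$, every solution satisfies $\|f(t)\|_\infty\ge ce^{c\sqrt t}$ as long as it exists. The global solutions of Lemma~\ref{l:sol} gather the mass $\rho_c$ at the mean velocity, at a rate independent of $n$ and up to an error which vanishes as $n\to\infty$.

\begin{remark}
We do not identify the equation satisfied after blow-up by the limits $n\to\infty$. We also do not claim that the exponent $\sqrt t$ is optimal, although it is what the optimal inequality~\eqref{eq:log} produces.
\end{remark}

\section{Proof of the inequalities of Theorems~\ref{t:SQ} and~\ref{t:HS}}\label{s:proof}

\subsection{Key element of the proof}
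All our positive results rest on the following proposition.

\begin{proposition}\label{p:key}
Let $A\ge1$ and $\kappa\ge2$. There are $d_*,C>0$, depending only on $A$, $\kappa$ and, in case (i), $\alpha$, such that the following holds for $f\in\CA$ and $0<d\le d_*$.
\begin{enumerate}
\item[(i)] If $B$ satisfies~\eqref{eq:SQ} and $\D(f)\le d$, then $\HH(f)\le Cd$.
\item[(ii)] If $B=|z|$ and $\D_\chi(f)\le d$ for a cut-off of order $n\ge d^{-6}$, then, with $\mathsf L=L(d)$,
\begin{equation}\label{eq:key}
\HH(f)\le C\mathsf Ld+CE_{\kappa\log(1/d)}(f),\qquad E_{\log(1/d)}(f)-E_{\kappa\log(1/d)}(f)\le Cd .
\end{equation}
\end{enumerate}
In (ii) one may take $\mathsf L=1$ if $f$ is even. One may also take $\mathsf L=1$ if $a^f\ge a_*>0$ and $\HH(f)\le h_*$, for a suitable $h_*=h_*(A,a_*)>0$; then $d_*$ and $C$ depend on $a_*$ too.
\end{proposition}

\noindent We begin with the expansion of the entropy production.

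\begin{lemma}\label{l:cycle}
For every collision,
\[
\Gamma\ge(1+f)\sum_{k\ge1}\big(e^{-kX}-e^{-kY}\big)^2\ge\frac{1+f}8\sum_{j\ge0}4^j\big(e^{-4^jX}-e^{-4^jY}\big)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $X,Y$ are finite. We have $1+f_*\ge(1-e^{-X})^{-1}$, $1+f'\ge(1-e^{-Y})^{-1}$ and $1+f'_*\ge1/Y$. Therefore
\[
\frac{\Gamma}{1+f}\ge\frac{|X-Y|}Y\,|N(X)-N(Y)|=\frac{|X-Y|}Y\sum_{k\ge1}\big|e^{-kX}-e^{-kY}\big| .
\]
The inequality $t^\theta-t\le1-\theta$ for $t,\theta\in[0,1]$ shows that each term of the sum is at most $|X-Y|/\max(X,Y)$. This gives the first bound. For $4^j/2<k\le4^j$ we have $|e^{-4^jX}-e^{-4^jY}|\le2|e^{-kX}-e^{-kY}|$, which gives the second.
\end{proof}

\subsection{Collisions through a fixed velocity}
A \emph{Gaussian} is a function $m=e^{-P}$ with $P=a+p\cdot v+b|v|^2$ and $b>0$. We put $|P|=|a|+|p|+|b|$, and compactness of a set of Gaussians refers to these coefficients. From now on $\|\cdot\|$ is the $L^2$ norm.

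We use two standard facts. First, if $e^{-P}$ stays in a compact set and $\|e^{-\tilde P}-e^{-P}\|$ is small enough, then this norm is comparable to $|\tilde P-P|$. Indeed, $P\mapsto e^{-P}$ is an injective immersion, and a bounded sequence of Gaussians which leaves every compact set tends weakly to $0$. Second, the linearized Boltzmann operator with constant kernel has a spectral gap (see~\cite{BM} and the references there): there is a numerical constant $c>0$ such that
\begin{equation}\label{eq:gap}
\int m^2m_*^2\,\big(\Delta(\eta/m)\big)^2\dd\nu\ge c\,\|m\|^2\|\eta\|^2\qquad\text{if }\eta\perp m,\ v_im,\ |v|^2m .
\end{equation}

For a Borel function $h:\R^3\to[0,1]$ and $v\in\R^3$, let
\[
\I(h;v)=\iint|z|\,(hh_*-h'h'_*)^2\dd v_*\dd\sigma .
\]

\begin{lemma}\label{l:rigid}
Let $m=e^{-P}$ belong to a compact set $\mathcal K$ of Gaussians, and let $h:\R^3\to[0,1]$ be Borel.
\begin{enumerate}
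\item[(i)] For $|v|\le R_0$, with $C=C(\mathcal K,R_0)$,
\[
|h(v)-m(v)|^2+\int\frac{|h(w)-m(w)|^2}{|w-v|}\dd w\le C\big(\I(h;v)+\|h-m\|^2\big).
\]
\item[(ii)] Let $c_0>0$. There are $\delta_*,C>0$, depending on $\mathcal K$ and $c_0$, with the following property. If $\|h-m\|\le\delta_*$, there is a Gaussian $\tilde m=e^{-\tilde P}$, even if $h$ is even, such that $|\tilde P-P|\le C\|h-m\|$ and
\[
\|h-\tilde m\|^2\le C\,\I(h;v)\qquad\text{for every $v$ with $|v|\le1$ and $h(v)\ge c_0$}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Translate so that $v=0$, and let $\eta=h-m$. For $x\perp y$ we have $m(0)m(x+y)=m(x)m(y)$, hence
\begin{equation}\label{eq:three}
h(0)h(x+y)-h(x)h(y)=\eta(0)m(x+y)-m(x)\eta(y)+h(0)\eta(x+y)-\eta(x)h(y).
\end{equation}
Restrict the measure~\eqref{eq:carl} to $1\le|x|\le2$, $|y|\le2$. Then $x$ and $x+y$ have bounded densities, $y$ has density $12\pi/|y|$, and $m$ is bounded above and below at all points involved. Taking $L^2$ norms in~\eqref{eq:three} over the part $|y|\ge1$ gives the bound on $\eta(0)^2$. Taking them over the whole set then gives the bound on $\int_{|y|\le2}\eta^2/|y|$. The region $|y|>2$ contributes at most $\|\eta\|^2$.

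\smallskip

(ii) Let $\tilde m$ be a Gaussian closest to $h$ in $L^2$. By the first fact above it exists, and $|\tilde P-P|\le C\|h-m\|$. The function $\eta=h-\tilde m$ is orthogonal to $\tilde m$, $v_i\tilde m$ and $|v|^2\tilde m$. Translate again so that the given point is $0$, and assume that $\I=\I(h;0)$ is finite.

For $\omega\in\Sb^2$, write points as $s\omega+y$ with $y\perp\omega$. Let $U_\omega$ be the unitary operator on $L^2(\R^3\times\R^3)$ which exchanges the $\omega$-components of the two variables. It fixes $k\otimes k$ whenever $k$ is the product of a function of $s$ and a function of $y$. For $0<\epsilon<1$ let $\xi=\one_{|s|\ge\epsilon}$ and
\[
k(s\omega+y)=\xi\,h(s\omega)h(y)/h(0).
\]
Both $k$ and $\xi\tilde m$ are such products. By~\eqref{eq:carl},
\[
\int_{\Sb^2}\|\xi h-k\|^2\dd\omega\le\frac{\I}{2\epsilon c_0^2}.
\]
Moreover $\|(1-U_\omega)(\xi h\otimes\xi h)\|\le6\|h\|\,\|\xi h-k\|$. This follows by comparison with $k\otimes k$ if $\|\xi h-k\|\le\|h\|$, and is trivial otherwise. We expand $h=\tilde m+\eta$ and remove $\xi$ from the terms that are linear in $\eta$. This gives
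\[
\|(1-U_\omega)(\tilde m\otimes\eta+\eta\otimes\tilde m)\|\le C\big(\|\xi h-k\|+\|\eta\|^2+\sqrt\epsilon\,\|\eta\|+\|(1-\xi)\eta\|\big).
\]
Square and integrate in $\omega$. Exchanging the $\omega$-components is a collision, and for any function $F\ge0$ of the collision, $\int F\dd\sigma=2\int F\,|z\cdot\omega|\,|z|^{-1}\dd\omega\le2\int F\dd\omega$. So~\eqref{eq:gap} bounds the left side from below by $c\|\eta\|^2$. On the right side, part (i) gives
\[
\int_{\Sb^2}\|(1-\xi)\eta\|^2\dd\omega\le4\pi\epsilon\int\frac{\eta(w)^2}{|w|}\dd w\le C\epsilon\,(\I+\|\eta\|^2).
\]
Thus $\|\eta\|^2\le C\I/\epsilon+C(\epsilon+\delta_*^2)\|\eta\|^2$, and it remains to take $\epsilon$ and $\delta_*$ small.

If $h$ is even, then $\|\tilde m-\tilde m(-\,\cdot)\|\le2\|\eta\|$ in the original coordinates. The linear coefficient of $\tilde P$ is therefore $O(\|\eta\|)$, and deleting it only changes the constants.
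\end{proof}

\subsection{The unit scale}
We now prove Proposition~\ref{p:key}. In case (i) set $\chi\equiv1$, $n=\infty$ and $\mathsf L=1$. In case (ii) set $\alpha=1$. In both cases $B\ge\max(|z|,|z|^\alpha)$. The number $d_*$ is chosen last, and is decreased without further mention.

The set $\{f>n\}$ has measure at most $Ad^6$. If $|v|^2+|v_*|^2\le d^{-2}$ and $\chi<1$, then one of $v_*,v',v'_*$ lies in this set. So~\eqref{eq:carl} gives, for every $v$,
\begin{equation}\label{eq:cut}
\iint_{|v|^2+|v_*|^2\le d^{-2}}|z|(1-\chi)\dd v_*\dd\sigma\le Cd^{-2}\,|\{f>n\}|^{2/3}\le Cd^2 .
\end{equation}
This remains true after a bounded shift of the origin.

Let $h=\sqrt g$. We have $(hh_*-h'h'_*)^2\le\min(\Gamma/4,\ gg_*+g'g'_*)$. By the energy bound, the integral of $|z|gg_*$ over $|v|^2+|v_*|^2>d^{-2}$ is at most $Cd$. Together with~\eqref{eq:cut}, this gives
\begin{equation}\label{eq:I0}
\int\I(h;v)\dd v\le\D_\chi(f)+2\int|z|(1-\chi)gg_*\dd\nu\le Cd,
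\end{equation}
where $\D_\chi$ stands for $\D$ in case (i).

We use Villani's theorem~\cite[Theorem~2.1]{Vi} in its rescaled form. If $\tilde g$ has mean velocity $\tilde u$, temperature $\tilde T$ and associated Maxwellian $\tilde G$, then for a numerical constant $c>0$,
\begin{equation}\label{eq:villani}
\int(1+|z|^2)(\tilde g'\tilde g'_*-\tilde g\tilde g_*)\,\Delta\log\tilde g\dd\nu\ \ge\ c\min(1,\tilde T)\Big(\inf_{|e|=1}\int\tilde g\,((v-\tilde u)\cdot e)^2\Big)\int\tilde g\log\frac{\tilde g}{\tilde G}.
\end{equation}
As in~\cite{CL}, we add a small positive function to control the logarithm. Let
\[
\tilde g=g\,e^{-\epsilon|v|^2}+\sqrt d\,e^{-|v|^2}.
\]
For small $\epsilon$ we have $\tilde g\le2$, $\|\tilde g\|_{L^1_2}\le C$ and $\int\tilde g\ge c$. So the prefactor in~\eqref{eq:villani} is bounded below and $\tilde G$ lies in a compact set, both independently of $\epsilon$.

Put $W=1+|v|^2+|v_*|^2$. Then $|\Delta\log\tilde g|\le CW\log(1/d)$, so the left side of~\eqref{eq:villani} is at most
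\[
C\log(1/d)\Big(C_\epsilon\sqrt d+\int W^2e^{-\epsilon W}|hh_*-h'h'_*|\dd\nu\Big)\le C_\epsilon\sqrt d\,\log(1/d),
\]
by~\eqref{eq:I0} and the Cauchy-Schwarz inequality. Since $\|\tilde g^{1/2}-\tilde G^{1/2}\|^2\le\int\tilde g\log(\tilde g/\tilde G)$, we obtain
\[
\|h-\tilde G^{1/2}\|^2\le C\epsilon+C_\epsilon\sqrt d\,\log(1/d).
\]
Take $\epsilon$ small, then $d_*$ small. Then $h\ge c$ on half of the unit ball, and Lemma~\ref{l:rigid}(ii) applies. Integrating its conclusion over that set and using~\eqref{eq:I0}, we find
\begin{equation}\label{eq:unit}
\|\sqrt g-e^{-\Psi_0/2}\|^2\le Cd,\qquad\Psi_0=a_0+b_0|v-u_0|^2,\qquad|a_0|+|u_0|+b_0+b_0^{-1}\le C .
\end{equation}
If $f$ is even, $u_0=0$. In all cases \emph{we move the origin to $u_0$} until the end of Subsection~\ref{ss:large}.

\subsection{Descent through the scales}
Let $\tau=\min(b_0,1)/40$. For $j\ge0$ define
\[
r_j=2^{-j},\qquad h_j(w)=\exp\big(-4^j\psi(r_jw)-|w|^2\big),\qquad\mu_j=r_j+\int_{|v|\le r_j}f,
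\]
\[
d_j=d\,\one_{j=0}+r_j^{1+\alpha}\int(1+f(v))\,\I(h_j;v/r_j)\dd v .
\]
The sequence $\mu_j$ decreases, and $\mu_0\le1+A$. The function $|w|^2$ is a collision invariant, and $|w-w_*|e^{-|w|^2-|w_*|^2}\le C|w-w_*|^\alpha$. Rescaling therefore gives
\[
d_j\le d\,\one_{j=0}+C\,4^j\int(1+f)\,|z|^\alpha e^{-|v|^2-|v_*|^2}\big(e^{-4^jX}-e^{-4^jY}\big)^2\dd\nu .
\]
Insert $1=\chi+(1-\chi)$. Lemma~\ref{l:cycle} controls the first part and~\eqref{eq:cut} the second, so that
\begin{equation}\label{eq:sumd}
\sum_{4^j\le1/d}d_j\le Cd .
\end{equation}

Let $K\ge1+A$ be a large constant. Starting from $\Psi_0$, we construct polynomials $\Psi_j=a_j+p_j\cdot v+b_j|v|^2$, and we set
\[
m_j(w)=\exp\big(-4^j\Psi_j(r_jw)-|w|^2\big),\qquad\delta_j=\|h_j-m_j\| .
\]
The construction stops at the first index $J\ge0$ for which
\[
\text{(a)}\quad a_J>2\tau r_J^2\qquad\text{or}\qquad\text{(b)}\quad\mu_{J+1}r_{J+1}^2<K\mathsf Ld .
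\]
We may assume $K\mathsf Ld\le1$. Then for all $j\le J$,
\begin{equation}\label{eq:go}
\mu_jr_j^2\ge K\mathsf Ld,\qquad\text{and in particular}\qquad4^j\le1/d .
\end{equation}

\begin{lemma}\label{l:descent}
If $K$ is large enough, the $\Psi_j$ can be chosen so that, for $0\le j\le J$ and with $C$ independent of $K$,
\begin{gather}
\delta_j^2\le\frac{Cd_j}{\mu_jr_j^{1+\alpha}},\qquad\delta_j^2\le\frac CK,\label{eq:i1}\\
r_j^{-2}|a_j-a_{j-1}|+r_j^{-1}|p_j-p_{j-1}|+|b_j-b_{j-1}|\le C\delta_{j-1}\qquad(j\ge1),\label{eq:i2}\\
|b_j-b_0|\le\tau,\qquad|p_j|\le\tau r_j,\qquad-2\tau r_j^2\le a_j\le Cr_j^2 .\label{eq:i3}
\end{gather}
\end{lemma}

\begin{proof}
The second bound in~\eqref{eq:i1} follows from the first by~\eqref{eq:sumd} and~\eqref{eq:go}. The lower bound on $a_j$ follows from the other bounds at the same index. Indeed, if it failed, then $4^j\Psi_j(r_jw)\le-\tau/2$ for $|w|^2\le\tau/(4b_0)$. Since $h_j\le e^{-|w|^2}$, this would give $\delta_j\ge c$, which is false for large $K$. For $j=0$ the remaining claims follow from~\eqref{eq:unit}.

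Suppose that the construction has reached $j-1$ without stopping. Then $|a_{j-1}|\le2\tau r_{j-1}^2$, so the Gaussian $\hat m(w)=m_{j-1}(w/2)^4$ lies in a fixed compact set. Since $h_j(w)=h_{j-1}(w/2)^4$, we have $\|h_j-\hat m\|\le C\delta_{j-1}$. For large $K$, Lemma~\ref{l:rigid}(ii) provides a Gaussian $m_j$, and hence $\Psi_j$, satisfying~\eqref{eq:i2}. The upper bound on $a_j$ follows.

Let $C_0$ be a fixed constant such that $4^j\Psi_{j-1}\le C_0-1$ on the ball $|v|\le r_j$. Let $\mathcal G$ be the part of this ball where $4^j\psi\le C_0$. On the rest of the ball, $(\hat m-h_j)(v/r_j)\ge c$. So $\mathcal G$ fills at least half of the ball if $K$ is large. We have $1+f\ge4^j/C_0$ on $\mathcal G$ and $f\le4^j/C_0$ on the rest. Consequently
\[
\int_{\mathcal G}(1+f)\dd v\ge c\,\mu_j .
\]
For $v\in\mathcal G$, Lemma~\ref{l:rigid}(ii) with $c_0=e^{-C_0-1}$ gives $\delta_j^2\le C\I(h_j;v/r_j)$. Integrating against $1+f$ proves~\eqref{eq:i1}.

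Since $\mu_i\ge\mu_j$ for $i<j$, the bounds \eqref{eq:sumd}--\eqref{eq:i2} give
\[
|b_j-b_0|\le C\sum_{i<j}\Big(\frac d{\mu_jr_i^2}\Big)^{1/2}\le\frac C{\sqrt K},\qquad
|p_j|\le\frac C{\sqrt{\mu_j}}\sum_{i<j}\big(d_ir_i^{1-\alpha}\big)^{1/2}\le Cr_j\Big(\frac1{K\mathsf L}\sum_{i<j}r_i^{1-\alpha}\Big)^{1/2}.
\]
If $\alpha<1$, the last sum is bounded. If $\alpha=1$, it equals $j\le L(d)$. If $f$ is even, then $p_j=0$ by construction. In each case~\eqref{eq:i3} holds for large $K$.

There remains the case $\mathsf L=1$, $a^f\ge a_*$, $\HH(f)\le h_*$. By~\eqref{eq:b4} and~\eqref{eq:unit}, $\|e^{-\Psi^f/2}-e^{-\Psi_0/2}\|\le\sqrt{h_*}+C\sqrt d$. Hence $a_0\ge3a_*/4$ if $h_*$ is small. Since $\mu_i\ge r_i$, we also have $|a_{j-1}-a_0|\le C\sum_{i<j}r_i^2\delta_i\le C\sqrt d$. Thus $a_*/2\le a_{j-1}\le2\tau r_{j-1}^2$. So $j$ is bounded in terms of $a_*$, and we conclude as before.
\end{proof}

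\subsection{Small velocities}
We shall apply~\eqref{eq:var} with
\[
\Psi=a+b_0|v|^2,\qquad a=\max(a_J,\,2\tau r_J^2)>0 .
\]
Let $\mathcal A_j=\{r_{j+1}<|v|\le r_j\}$ for $j<J$, and $\mathcal A_J=\{|v|\le r_J\}$. On $\mathcal A_j$ we have $\tau r_j^2\le\Psi\le Cr_j^2$.

\medskip

\noindent\textbf{Concentrated mass.} Let $\mathcal Z_j=\mathcal A_j\cap\{\psi\le\tau r_j^2/2\}$. By~\eqref{eq:i3}, $\Psi_j\ge\tau r_j^2$ on the shell $r_{j+1}<|v|\le r_j$. If (a) holds, this is also true on all of $\mathcal A_J$ for $j=J$. At points of $\mathcal Z_j$ where $\Psi_j\ge\tau r_j^2$, we have $(h_j-m_j)(v/r_j)\ge c$. Lemma~\ref{l:rigid}(i) and~\eqref{eq:i1} then give $\I(h_j;v/r_j)\ge c$, provided $K$ is large. We now fix $K$.

The integral of $r_j^2f$ over these points is at most $Cd_j$. If (a) fails, the ball $|v|\le r_{J+1}$ is left over, and (b) gives $r_J^2\mu_{J+1}\le C\mathsf Ld$. Hence
\begin{equation}\label{eq:conc}
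\sum_{j\le J}r_j^2\int_{\mathcal Z_j}f\dd v\le C\mathsf Ld .
\end{equation}

\noindent\textbf{Summation over the scales.} Put $e_j=r_j^{3/2}\delta_j$. Since $\mu_j\ge r_j$, \eqref{eq:sumd} and~\eqref{eq:i1} give $\sum_{j\le J}e_j^2\le Cd$. We sum~\eqref{eq:i2} from $i$ to $J$ for the constant coefficient, and from $0$ to $i$ for the other two:
\[
r_i^{-1/2}|a_i-a_J|+r_i^{1/2}|p_i|+r_i^{3/2}|b_i-b_0|\le C\sum_{j\le J}2^{-|i-j|/2}e_j .
\]
By Young's inequality, the squares of the left sides have sum at most $Cd$. If $a\ne a_J$, then (b) holds and $|a-a_J|\le4\tau r_J^2$, so that
\[
\sum_{i\le J}r_i^{-1}|a-a_J|^2\le Cr_J^3\le C\mu_{J+1}r_{J+1}^2\le C\mathsf Ld .
\]
Comparing $\psi$ with $\Psi_i$ and then $\Psi_i$ with $\Psi$, we obtain
\begin{equation}\label{eq:hardy}
\sum_{i\le J}\int_{|v|\le r_i}\big(e^{-4^i\psi}-e^{-4^i\Psi}\big)^2\dd v\le C\mathsf Ld,\qquad|a-a_0|^2\le C\mathsf Ld .
\end{equation}

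\noindent\textbf{The entropy in the unit ball.} We claim that on $\mathcal A_j$,
\[
\beta(\psi,\Psi)\le Cr_j^2f\,\one_{\mathcal Z_j}+C\sum_{i\le j}\big(e^{-4^i\psi}-e^{-4^i\Psi}\big)^2 .
\]
On $\mathcal Z_j$ this is~\eqref{eq:b1}. If $\tau r_j^2/2<\psi\le2\Psi$, the term $i=j$ suffices, by the first bound in~\eqref{eq:b2}. If $\psi>2\Psi$, every $i\in[0,j]$ with $4^i\psi\ge\tau$ contributes at least $c$. These indices include $j$, and their number is at least $c\,(1+\log^+(\min(\psi,1)/\Psi))$. The second bound in~\eqref{eq:b2} then proves the claim. With~\eqref{eq:conc} and~\eqref{eq:hardy}, it yields
\begin{equation}\label{eq:inner}
\int_{|v|\le1}\beta(\psi,\Psi)\dd v\le C\mathsf Ld .
\end{equation}

\subsection{Large velocities}\label{ss:large}
Let $G=e^{-\Psi_0}$ and $\ell=\log(g/G)\le\Psi_0$. By~\eqref{eq:unit}, the set $\mathcal B=\{g>4G\}$ satisfies $\int_{\mathcal B}g\le Cd$. Define
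\[
\bar R=\infty,\quad\vartheta(v)=1\quad\text{in case (i)},\qquad\qquad\bar R=2\kappa\log(1/d),\quad\vartheta(v)=\frac{|v|}{32\kappa}\quad\text{in case (ii)}.
\]
In both cases
\begin{equation}\label{eq:locmom}
\int_{|v|\le\bar R}g\,(1+|v|^2)\,e^{4\vartheta}\dd v\le C .
\end{equation}
In case (ii) this follows from $g\le4G+g\one_{\mathcal B}$ and $e^{4\vartheta}\le d^{-1/4}$.

Let $R_0\ge32\kappa$ be a large constant and $\mathcal T=\{R_0<|v|\le\bar R,\ \ell\ge10\}$. We first show that
\begin{equation}\label{eq:tail}
\int_{\mathcal T}f\ell\dd v\le Cd .
\end{equation}
For $v\in\mathcal T$, consider the set $\mathcal W(v)$ of Lemma~\ref{l:wide} with $R_1=1$. Let $\mathcal P(v)$ be the part of it where $g_*\ge G_*/4$ and $f_*,f',f'_*\le n$. By~\eqref{eq:unit} and~\eqref{eq:wide}, $\mathcal P(v)$ has measure at least some $c_1>0$. On this set $\chi=1$ and $g_*\ge c$. Put $\lambda=\min(\ell/2,\vartheta)\ge1$. Since $\ell\le C|v|^2$, we have $B\lambda\ge c\ell$ on $\mathcal P(v)$ in both cases.

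Let $\mathcal P_0(v)$ be the subset of $\mathcal P(v)$ where $g'g'_*>e^{-\lambda}gg_*$. On $\mathcal P(v)\setminus\mathcal P_0(v)$ we have $B\Gamma\ge Bff_*(1-e^{-1})\lambda\ge cf\ell$. Hence
\begin{equation}\label{eq:tail2}
c_1\int_{\mathcal T}f\ell\le Cd+\int_{\mathcal T}f\ell\,|\mathcal P_0(v)|\dd v .
\end{equation}
On $\mathcal P_0(v)$ we have $g\le Ce^{\vartheta(v)}g'g'_*$. We also have $g'g'_*>e^5GG_*/4>16\,G'G'_*$, so that $v'$ or $v'_*$ lies in $\mathcal B$. Recall that $|v|/4\le|v'|,|v'_*|\le|v|$.

If $g(v)\ge1/2$, then $1\le Ce^{4\vartheta(v')}g'$ on $\mathcal P_0(v)$. By~\eqref{eq:wide} and~\eqref{eq:locmom}, $|\mathcal P_0(v)|\le CR_0^{-2}\le c_1/2$. These points are absorbed by the left side of~\eqref{eq:tail2}, which is finite. If $g(v)<1/2$, then $f\le2g$. By the collision symmetries these points contribute at most
\[
C\int_{|v'|\le\bar R}|v'|^2e^{4\vartheta(v')}g'\,g'_*\one_{\mathcal B}(v'_*)\dd\nu\le Cd .
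\]
This proves~\eqref{eq:tail}. We fix $R_0$, large enough that also $\Psi_0\ge11$ for $|v|>R_0$.

\medskip

By~\eqref{eq:unit} and~\eqref{eq:hardy}, $|\Psi-\Psi_0|\le1$ and $\|\sqrt g-e^{-\Psi/2}\|^2\le C\mathsf Ld$. We split $\int_{|v|>1}\beta(\psi,\Psi)$ into four parts.
\begin{itemize}
\item On $\{1<|v|\le R_0,\ \psi>\tau/2\}$ and on $\{|v|>R_0,\ \ell<10\}$, the upper bound in~\eqref{eq:b4} applies. This part is at most $C\mathsf Ld$.
\item On $\{1<|v|\le R_0,\ \psi\le\tau/2\}$ we have $\Psi_0\ge\tau$, hence $h_0-m_0\ge c$. As $\delta_0^2\le Cd$, Lemma~\ref{l:rigid}(i) gives $\I(h_0;v)\ge c$. Since $\beta\le Cf$, this part is at most $Cd_0\le Cd$.
\item On $\mathcal T$ we have $\beta\le2f\ell$ by~\eqref{eq:b1}. This part is at most $Cd$.
\item On $\{|v|>\bar R,\ \ell\ge10\}$, which is empty in case (i), we have $\beta\le Cf|v|^2$.
\end{itemize}
With~\eqref{eq:var} and~\eqref{eq:inner}, we obtain $\HH(f)\le C\mathsf Ld+CE_{\bar R}(f)$.

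In case (ii), consider finally the region $\frac12\log(1/d)<|v|\le\bar R$. Where $\ell\ge\Psi_0/2$, we have $v\in\mathcal T$ and $|v|^2\le C\ell$. Elsewhere $f\le2e^{-\Psi_0/2}$. By~\eqref{eq:tail}, the energy in this region is at most $Cd$. Since $|u_0|\le C$, returning to the original coordinates gives~\eqref{eq:key}. Proposition~\ref{p:key} is proven. \qed

\subsection{Final proof of the inequalities}
If $\D(f)\ge d_*$, all the inequalities follow from $\HH(f)\le C$. Otherwise we apply Proposition~\ref{p:key} with $\chi\equiv1$ and let $d\downarrow\D(f)$. Part (i) gives Theorem~\ref{t:SQ}.

For Theorem~\ref{t:HS} we may assume $B=|z|$, and we take $\kappa=2A$. Then~\eqref{eq:exp} gives $E_{\kappa\log(1/d)}(f)\le Cd$. Hence $\HH\le C\D L(\D)$, which implies~\eqref{eq:log}. For even $f$ we get $\HH\le C\D$. If $a^f\ge a_*$, we get $\HH\le C\D$ when $\HH\le h_*$, and for $\HH>h_*$ the bound~\eqref{eq:log} is already linear. \qed

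\section{Inverse result}\label{s:inverse}

\noindent We prove the last part of Theorem~\ref{t:HS}. We may take $B=|z|+|z|^2$. After a translation and a dilation, the equilibrium is $N(|v|^2)\dd v+\rho_c\delta_0$. Constants may depend on $\rho_c$. Let $0<l\ll\eta\ll1$, $\Lambda=\log(1/\eta)$ and $\gamma=\rho_c/\pi^2$. Define $f=N(\psi_0+\phi)$, where
\[
\psi_0=\Phi(|v|^2+l^2),\quad\frac1{\Phi(t)}=\frac1t+\frac{\gamma l}{t^2},\qquad\phi=\eta\,q(|v|)\,v_1,\quad q(r)=\min\Big(1,\Big(1+\frac{2\log r}\Lambda\Big)_+\Big).
\]
The function $\Phi$ is convex and increasing, with $t-\gamma l\le\Phi(t)\le t$ and $\Phi'(t)\le2\Phi(t)/t$. The function $\phi$ vanishes for $|v|\le\sqrt\eta$, so that $|\phi|\le2\sqrt\eta\,\psi_0$.

The functions $f$ have uniformly Gaussian tails, and their entropy is bounded below. We have $N(t)=1/t+O(1)$ and $\int l(|v|^2+l^2)^{-2}\dd v=\pi^2$. So $f$ converges weakly to the equilibrium as $l\to0$ and then $\eta\to0$.

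\subsection{The relative entropy}
For $v_1>0$ we have $f(v)\le f(-v)$, and the difference is at least $c\eta v_1$ when $1\le|v|\le2$. Therefore $|u|\ge c\eta$. The mass and energy of $f$ are close to those of the equilibrium, so $T<T_c$ and $b^f$ is close to $1$. As $l\to0$, the integral of $f$ over $|v|\le\sqrt l$ tends to $\rho_c$, while that of $\mathsf s(f)$ tends to $0$. By Proposition~\ref{p:var} and~\eqref{eq:beta},
\begin{equation}\label{eq:cH}
\liminf_{l\to0}\HH(f)\ge\liminf_{l\to0}\int_{|v|\le\sqrt l}\big(f\Psi^f-\mathsf s(f)\big)\dd v\ge c\eta^2 .
\end{equation}

\subsection{The entropy production}
We have
\[
\Gamma\le C(1+f)(1+f_*)(1+f')(1+f'_*)\,e^{-(|v|^2+|v_*|^2)/2}\big((\Delta\psi_0)^2+(\Delta\phi)^2\big).
\]
By conservation of energy, the vertex of smallest modulus is opposite to the vertex of largest modulus. By symmetry we may thus assume $|v|\le|v'|\le|v'_*|\le|v_*|$, and then $|v_*|^2\le2|v'_*|^2$. For $r\le s$ in $\{l,2l,4l,\dots\}$, consider the block
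\[
r^2\le|v'|^2+l^2<4r^2,\qquad s^2\le|v'_*|^2+l^2<4s^2 .
\]
We integrate over it using~\eqref{eq:carl}. The variable $v'_*$ covers an area $O(s^2)$, the integral of $|v'-v|^{-1}\mathrm dv'$ is $O(r^2)$, and $\int_{|v|\le2r}(1+f)\le C(1+r^3)$. With $w(r)=r^{-2}+lr^{-4}$, the block contributes to $\D(f)$ at most
\begin{equation}\label{eq:block}
Ce^{-s^2/4}\;r^2w(r)\;s^2w(s)^2\,\sup\big((\Delta\psi_0)^2+(\Delta\phi)^2\big).
\end{equation}

Since $|v_*|^2-|v'_*|^2=|v'|^2-|v|^2\le4r^2$, the properties of $\Phi$ give
\[
|\Delta\psi_0|\le\frac{Cr^2}{s^2w(s)}\qquad\text{and}\qquad|\Delta\psi_0|\le Cl .
\]
We use the first bound when $r^2\le l$ and the second when $r^2>l$. In both cases the corresponding part of~\eqref{eq:block} is at most $Cle^{-s^2/4}$. The sum over all blocks is $O(l\log^2l)$.

To estimate $\Delta\phi$, subtract from $\phi$ the linear function $p\mapsto\eta\,q(|v_*|)\,p_1$, which is a collision invariant. At a vertex $p$, what remains is at most $2\eta\Lambda^{-1}|p|\log(|v_*|/|p|)$ in absolute value. Since $|v|,|v'|\le2r$ and $|v_*|-|v'_*|\le|v'-v|\le4r$, we get
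\[
|\Delta\phi|\le C\eta\Lambda^{-1}r^{3/4}s^{1/4}.
\]
Moreover $\Delta\phi=0$ unless $s\ge\sqrt\eta/4$, in which case $w(s)\le Cs^{-2}$. The contribution of $\phi$ is therefore at most
\[
\frac{C\eta^2}{\Lambda^2}\sum_{s\ge\sqrt\eta/4}e^{-s^2/4}\sum_{l\le r\le s}\Big(1+\frac l{r^2}\Big)\Big(\frac rs\Big)^{3/2}\le\frac{C\eta^2}{\Lambda^2}\big(\Lambda+l^{1/2}\eta^{-3/4}\big).
\]

For $l=l(\eta)$ small enough we thus have $\D(f)\le C\eta^2/\log(1/\eta)$, and $\HH(f)\ge c\eta^2$ by~\eqref{eq:cH}. By~\eqref{eq:log}, also $\HH(f)\le C\eta^2$. Letting $\eta\to0$ completes the proof of Theorem~\ref{t:HS}. \qed

\section{Proof of Theorem~\ref{t:dyn}}\label{s:dyn}

\noindent In this section constants depend only on $\rho$, $T$ and a lower bound for $S(f^{in})$. By Lemma~\ref{l:sol}, $S(f(t))$ is nondecreasing, so $f(t)$ stays in a fixed class $\CA$. Let $\mathcal Z=\{\psi\le\Psi^f/4\}$. By~\eqref{eq:b1},
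\begin{equation}\label{eq:split}
\int_{\mathcal Z}f|v|^2\le C\HH,\qquad f|v|^2\le Ce^{-c|v|^2}\ \text{ outside }\mathcal Z,\qquad E_{R/3}\le C\big(\HH+e^{-cR^2}\big).
\end{equation}

\subsection{Control of the energy at large velocities}
We must remove the tail term from~\eqref{eq:key}. The usual moment estimates are of no help, because without isotropy their cubic terms involve $\|f\|_\infty$. We use instead the fact that a fast particle hitting a slow one increases the \emph{first} moment. We renormalize that moment, in the spirit of DiPerna and Lions~\cite{DL}, so that it ignores large values of $f$. Let
\[
\varphi=(|v|-R)_+,\qquad V_R(f)=\int\!\!\int_0^{f(v)}\big(\varphi-|v|^4s\big)_+\dd s\dd v,\qquad\text{so that}\qquad0\le V_R\le E_R/R .
\]

\begin{proposition}\label{p:V}
If $R$ and $n$ exceed a fixed constant, then for almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}V_R\ge cE_R-CR^2\int_{|v|>R}f-CR^{-2/3}\big(\HH+e^{-cR^2}\big)-CE_n .
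\]
\end{proposition}

\begin{proof}
Let $\Theta=(\varphi-|v|^4f)_+$. Where $\Theta>0$ we have $|v|>R$ and $f\le|v|^{-3}$. Since $Q_\chi(f)$ is bounded in $L^1_1$ locally in time, $V_R$ is absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm dt}V_R=\frac14\int\chi|z|\,\J\,\Delta\Theta\dd\nu,\qquad\J=(ff_*-f'f'_*)+f_*f'_*(f-f')+ff'(f_*-f'_*).
\]
Let $\Omega=\{|v'-v|\le|v'_*-v|\}$. By the collision symmetries, the two cubic terms contribute
\[
\int_\Omega\chi|z|\big[f_*f'_*(f-f')+ff'(f_*-f'_*)\big](\Theta'-\Theta)\dd\nu\ge-2I_1-2I_2,
\]
where
\[
I_1=\int_\Omega|z|\,f_*f'_*\,(f-f')_+(\Theta-\Theta')_+\dd\nu,\qquad I_2=\int_\Omega|z|\,f\Theta\,f'f_*\dd\nu .
\]

\noindent\textbf{The term $I_2$.} Fix $v'$ and $v_*$, and put $s=|v_*-v'|$. By~\eqref{eq:carl}, $v$ ranges over a disc of radius $s$ centred at $v'$, with measure $4\dd S/s$. We have $f\Theta\le1/(R|v|)$, and the integral of $1/|v|$ over such a disc is at most $2\pi s$. Also $R<|v|\le2|v'|+|v_*|$, so one of $v',v_*$ has modulus above $R/3$. Hence $I_2\le CR^{-3}E_{R/3}$.

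\medskip

\noindent\textbf{The term $I_1$.} Where the integrand is nonzero, $\Theta>0$ and $f'<f\le|v|^{-3}$. With $\delta=\big||v|-|v'|\big|$, we claim that
\[
\Theta-\Theta'+|v|^4(f-f')\le C\delta .
\]
If $|v'|\le2|v|$, the left side is at most $\varphi-\varphi'+(|v'|^4-|v|^4)f'\le C\delta$. Otherwise it is at most $\varphi\le\delta$. This proves the claim.

Let $p$ be whichever of $v_*,v'_*$ has the larger modulus. The conservation laws give $\delta\le|v_*-v'_*|$ and $\delta\le|p|^2/|v|$. Hence
\begin{equation}\label{eq:I1}
(f-f')(\Theta-\Theta')\le C\min\Big(\frac{\delta^2}{|v|^4},\,f\delta\Big)\le C|p|^2\min\Big(\frac{|v_*-v'_*|}{|v|^5},\,\frac fR\Big).
\end{equation}
If $p\in\mathcal Z$, we use the first bound and fix $v_*,v'_*$. Then $v$ ranges over a plane, with measure $4\dd S/|v_*-v'_*|$ and with $|v|>R$. By~\eqref{eq:split}, the contribution is at most $CR^{-3}\HH$.

If $p\notin\mathcal Z$, then $f(p)|p|^2\le Ce^{-c|p|^2}$. We use the second bound in~\eqref{eq:I1}, and fix $v$ and the other point $p^\circ$ of the pair $v_*,v'_*$. Put $s=|v-p^\circ|$. The point $p$ ranges over a sphere of diameter $s$ or a disc of radius $s$, with measure $4\dd S/s$. In either case the integral of $e^{-c|p|^2}$ is at most $C\min(1,s^2)/s\le C$. The contribution is at most $CR^{-1}\int_{|v|>R}f$. Altogether $I_1\le CR^{-3}(\HH+E_R)$.

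\medskip

\noindent\textbf{The quadratic term: losses.} This term equals $\frac12\int\chi|z|ff_*\Delta\Theta\dd\nu$. The region $|v|,|v_*|\le R$ contributes a nonnegative amount, and the region $|v|,|v_*|>R$ contributes at least $-CR^{-2}E_R$. By symmetry, it remains to consider $|v|>R\ge|v_*|$. Let $\theta=\varphi-\Theta=\min(\varphi,|v|^4f)$. Then
\begin{equation}\label{eq:DT}
\Delta\Theta\ge\Delta\varphi-\theta'-\theta'_* .
\end{equation}
With $s=\min(|v'|,|v'_*|)$, the inequality $|v'|^2+|v'_*|^2\ge|v|^2$ gives
\[
\Delta\varphi\ge(s-R)_+-\min\big(s^2/|v|,\,s/2\big)\ge-4R^2/|v| .
\]
Also, $\Delta\Theta<0$ requires $\Theta>0$. The negative part of the integrand therefore contributes at most
\[
CR^2\int_{|v|>R}f+2\int_{|v|>R\ge|v_*|}|z|\,f\one_{f\le|v|^{-3}}\,f_*\,\theta'\dd\nu .
\]
In the last integral fix $v_*$, and split according to $\lambda\le|v'|<2\lambda$, with $\lambda\in\{R,2R,4R,\dots\}$. Then $|v|\ge\lambda/2$. Let $\theta_\lambda$ be the restriction of $\theta$ to this shell, and $F_\lambda$ the restriction of $f\one_{f\le|v|^{-3}}$ to $|v|\ge\max(R,\lambda/2)$. We have
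\[
\|\theta_\lambda\|^2\le C\lambda^3E_R,\qquad\|F_\lambda\|_{L^1}\le C\lambda^{-2}E_R,\qquad\|F_\lambda\|_\infty\le C\lambda^{-3}.
\]
Let $\mathcal RF(\omega,s)$ be the integral of $F$ over the plane $(v-v_*)\cdot\omega=s$. For $F\ge0$ this Radon transform satisfies
\[
\iint(\mathcal RF)^2\dd s\dd\omega=2\pi\iint\frac{F(v)F(w)}{|v-w|}\dd v\dd w\le C\|F\|_{L^1}^{5/3}\|F\|_\infty^{1/3}.
\]
By~\eqref{eq:carl} at the vertex $v_*$ and the Cauchy-Schwarz inequality,
\[
\iint|z|F_\lambda(v)\theta_\lambda(v')\dd v\dd\sigma=2\iint|s|\,\theta_\lambda(v_*+s\omega)\,\mathcal RF_\lambda(\omega,s)\dd s\dd\omega\le C\lambda^{-2/3}E_R^{4/3}.
\]
Summing in $\lambda$ and integrating against $f_*$ gives at most $CR^{-2/3}E_R$.

\medskip

\noindent\textbf{The quadratic term: gain.} By Proposition~\ref{p:var}, there is a fixed $R_1\ge1$ such that the integral of $g$ over $\{|v|\le R_1,\ f\le n\}$ is at least $c$, when $n$ is large. Let $R\ge R_1$ and $60R\le|v|\le n$. On the set $\mathcal W(v)$ of Lemma~\ref{l:wide} we have $\Delta\varphi\ge|v|/3-5R\ge|v|/4$.

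By~\eqref{eq:wide}, the part of $\mathcal W(v)$ where $\max(f',f'_*)>|v|^{-3}/16$ has measure at most $C|v|\int_{|w|\ge|v|/4}f\le C/R$. On the rest, \eqref{eq:DT} gives $\Delta\Theta\ge|v|/8$, and $\chi=1$ as soon as $f_*\le n$. Since $g_*\le\min(f_*,1)$, for large $R$ the positive part of the integrand contributes at least
\[
c\int_{60R\le|v|\le n}f|v|^2\ge cE_R-CR^2\int_{|v|>R}f-CE_n .
\]
We collect the estimates and use the last bound in~\eqref{eq:split}.
\end{proof}

\subsection{Final proof of Theorem~\ref{t:dyn}}
Let $t+1<t^*$ and $H=\HH(f(t))$. Let $\varsigma>0$ be any number such that
\[
\varsigma\ge\max\big(H-\HH(f(t+1)),\ \e\big).
\]
We claim that
\begin{equation}\label{eq:step}
H\le C\varsigma L(\varsigma).
\end{equation}
Since $H\le C$, we may assume that $\varsigma$ is small. Put $R=\log(1/\varsigma)$. Fix $\kappa\ge2$ such that $4C\kappa^{-2}\le c/2$, for the constants of Proposition~\ref{p:V}. By~\eqref{eq:split}, $E_R\le C(H+\varsigma)$ on $[t,t+1]$.

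Call $s\in[t,t+1]$ \emph{good} if $\D_\chi(f(s))\le\sqrt\varsigma$. By Lemma~\ref{l:sol}, $\int_t^{t+1}\D_\chi\le\varsigma$, so the other times have measure at most $\sqrt\varsigma$. At a good time we apply Proposition~\ref{p:key}(ii) with $d(s)=\max(\D_\chi(f(s)),\varsigma)$. This is allowed because $d(s)\ge n^{-1/6}$. Since $R/2\le\log(1/d(s))\le R$, we get
\begin{equation}\label{eq:good}
\HH(f(s))\le CL(\varsigma)d(s)+CE_R,\qquad R^2\int_{|v|>R}f\le Cd(s)+4\kappa^{-2}E_R .
\end{equation}
Note that $\int_t^{t+1}d(s)\dd s\le2\varsigma$. We integrate Proposition~\ref{p:V} over $[t,t+1]$. At good times we use the second bound in~\eqref{eq:good}, and at the other times $R^2\int_{|v|>R}f\le C(H+\varsigma)$. Since $0\le V_R\le C(H+\varsigma)/R$, we find
\[
\int_t^{t+1}E_R\dd s\le C\varsigma+CR^{-2/3}H .
\]
Now integrate the first bound in~\eqref{eq:good} over the good times, where $\HH(f(s))\ge H-\varsigma$. This gives $H\le C\varsigma L(\varsigma)+CR^{-2/3}H$, and~\eqref{eq:step} follows for small $\varsigma$.

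\medskip

Write $H_k=\HH(f(k))$, which is nonincreasing. By~\eqref{eq:step}, for each $k$ with $k+1<t^*$,
\[
H_k\le C\sqrt\e\qquad\text{or}\qquad H_{k+1}\le H_k\big(1-c/L(H_k)\big).
\]
While the second alternative holds, $y_k=\log(C/H_k)\ge1$ satisfies $y_{k+1}\ge y_k+c/y_k$. Hence $y_k^2\ge2ck$, which proves~\eqref{eq:rate}.

If $f$ is even, or if $T>T_c$ and $H_k\le h_*$, the factor $L(\varsigma)$ is absent from~\eqref{eq:good} and~\eqref{eq:step}. The second alternative becomes $H_{k+1}\le(1-c)H_k$. If $H_k>h_*$, it already has this form. This gives the exponential rate.

\medskip

It remains to prove~\eqref{eq:dist}. We use the Csisz\'ar-Kullback-Pinsker argument of~\cite{Lu05} and~\cite[Appendix~A]{Bo}. The functions $f$ and $M=M^f$ have the same energy. So~\eqref{eq:b3} gives
\[
\int|v|^2|f-M|=2\int|v|^2(M-f)_+\le2\Big(2\HH\int|v|^4M(1+M)\Big)^{1/2}\le Cr^3 .
\]
Since $r\le C$, this bounds the first term in~\eqref{eq:dist}. The second is bounded by conservation of mass and $\int_{|v|\le r}M\le Cr$. \qed

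\appendix

\section{Technical results}\label{s:app}

\subsection{Wide-angle collisions with a slow particle}

\begin{lemma}\label{l:wide}
Let $R_1\ge1$, $|v|\ge20R_1$ and $\mathcal W(v)=\{(v_*,\sigma):|v_*|\le R_1,\ |\sigma\cdot z|\le|z|/2\}$. On $\mathcal W(v)$,
\[
|v|/4\le|v'|,|v'_*|\le|v|,\qquad|v'|+|v'_*|\ge\tfrac43|v|-4R_1 .
\]
Moreover, for every measurable $\phi\ge0$,
\begin{equation}\label{eq:wide}
\iint_{\mathcal W(v)}(\phi'+\phi'_*)\dd v_*\dd\sigma\le\frac{CR_1^2}{|v|^2}\int_{|v|/4\le|w|\le|v|}\phi(w)\dd w .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal W(v)$ the sides of the collision rectangle have lengths between $|z|/2$ and $\sqrt3|z|/2$. The lengths of two adjacent sides add up to at least $\frac{1+\sqrt3}2|z|$. Measuring from $v_*$ gives the first claims. For fixed $v'$, the point $v_*$ lies in a planar section of the ball of radius $R_1$. By~\eqref{eq:carl}, the density of $v'$ is at most $CR_1^2|v|^{-2}$. The same holds for $v'_*$.
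\end{proof}

\subsection{Entropy inequality and regularized solutions}

\begin{lemma}\label{l:sol}
Every solution of order $n\le\infty$ satisfies
\[
S(f(t_2))\ge S(f(t_1))+\int_{t_1}^{t_2}\D_\chi(f(s))\dd s,\qquad0\le t_1\le t_2<t^* .
\]
For $n<\infty$ and $0\le f^{in}\in L^1_2\cap L^\infty\setminus\{0\}$, there is a solution of order $n$ on $[0,\infty)$ which equals $f^{in}$ for $|v|>n$. It is even if $f^{in}$ is even.
\end{lemma}

\begin{proof}
For $0<\delta<1/2$, let $f_\delta=f+\delta e^{-|v|}$ and $\psi_\delta=\log(1+1/f_\delta)\le\log(2/\delta)+|v|$. Then
\[
\frac{\mathrm d}{\mathrm dt}S(f_\delta)=\frac14\int\chi|z|\,\J(f)\,\Delta\psi_\delta\dd\nu .
\]
Since $f$ is bounded on $[0,t_2]$, we have $|\J(f)-\J(f_\delta)|\le C\delta(\bar f\bar f_*+\bar f'\bar f'_*)$ with $\bar f=f+e^{-|v|}$. Replacing $\J(f)$ by $\J(f_\delta)$ therefore costs $O(\delta\log(1/\delta))$, and it makes the integrand nonnegative. Fatou's lemma, as $\delta\to0$, gives the entropy inequality.

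For the existence, let $f_{(2)}$ be the second largest of $f,f_*,f',f'_*$. Take $\chi=\min(1,(2-f_{(2)}/n)_+)$ if the four velocities have modulus at most $n$, and $\chi=0$ otherwise. The map $f\mapsto Q_\chi(f_+)$ is locally Lipschitz on $L^\infty(\{|v|\le n\})$. It grows at most linearly, because at most one of the four values exceeds $2n$ where $\chi\ne0$. The Cauchy-Lipschitz theorem gives a unique global solution. It is nonnegative, since $Q_\chi(f_+)\ge0$ where $f\le0$. The collision symmetries give the conservation laws, and uniqueness gives the last claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C.~Baranger and C.~Mouhot. Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials. \emph{Rev. Mat. Iberoam.} 21 (2005).

\bibitem{BC} A.~V. Bobylev and C.~Cercignani. On the rate of entropy production for the Boltzmann equation. \emph{J. Stat. Phys.} 94 (1999).

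\bibitem{Bo} T.~Borsoni. Extending Cercignani's conjecture results from Boltzmann to Boltzmann-Fermi-Dirac equation. arXiv:2304.11956.

\bibitem{BL} T.~Borsoni and B.~Lods. Quantitative relaxation towards equilibrium for solutions to the Boltzmann-Fermi-Dirac equation with cutoff hard potentials. arXiv:2402.06807.

\bibitem{BE} M.~Briant and A.~Einav. On the Cauchy problem for the homogeneous Boltzmann-Nordheim equation for bosons: local existence, uniqueness and creation of moments. \emph{J. Stat. Phys.} 163 (2016).

\bibitem{CL} S.~Cai and X.~Lu. The spatially homogeneous Boltzmann equation for Bose-Einstein particles: rate of strong convergence to equilibrium. \emph{J. Stat. Phys.} 175 (2019).

\bibitem{CL26} S.~Cai and X.~Lu. Convergence and non-convergence to Bose-Einstein condensation. \emph{J. Math. Phys.} 67 (2026).

\bibitem{Ce} C.~Cercignani. $H$-theorem and trend to equilibrium in the kinetic theory of gases. \emph{Arch. Mech.} 34 (1982).

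\bibitem{DL} R.~J. DiPerna and P.-L. Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. \emph{Ann. of Math.} 130 (1989).

\bibitem{EV} M.~Escobedo and J.~J.~L. Vel\'azquez. Finite time blow-up and condensation for the bosonic Nordheim equation. \emph{Invent. Math.} 200 (2015).

\bibitem{LL} W.~Li and X.~Lu. Global existence of solutions of the Boltzmann equation for Bose-Einstein particles with anisotropic initial data. \emph{J. Funct. Anal.} 276 (2019).

\bibitem{Lu04} X.~Lu. On isotropic distributional solutions to the Boltzmann equation for Bose-Einstein particles. \emph{J. Stat. Phys.} 116 (2004).

\bibitem{Lu05} X.~Lu. The Boltzmann equation for Bose-Einstein particles: velocity concentration and convergence to equilibrium. \emph{J. Stat. Phys.} 119 (2005).

\bibitem{No} L.~W. Nordheim. On the kinetic method in the new statistics and its application in the electron theory of conductivity. \emph{Proc. Roy. Soc. London A} 119 (1928).

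\bibitem{UU} E.~A. Uehling and G.~E. Uhlenbeck. Transport phenomena in Einstein-Bose and Fermi-Dirac gases.~I. \emph{Phys. Rev.} 43 (1933).

\bibitem{Vi} C.~Villani. Cercignani's conjecture is sometimes true and always almost true. \emph{Comm. Math. Phys.} 234 (2003).

\end{thebibliography}

\end{document}
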